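# A short proof of Pakovich's theorem on the equation P(f) = Q(g)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pakovich classified the solutions of $P\circ f=Q\circ g$ in polynomials $P,Q$ and entire functions $f,g$. His proof rests on the Ritt–Fried–Bilu–Tichy classification of the curves $P(x)=Q(y)$ having a rational component with at most two places at infinity. We give a short direct proof that assumes no part of that classification, not even Ritt's second theorem. The reducible case is settled by one power sum. The irreducible case is settled by one inequality, which a parity argument forces to be an equality.

## 1. Introduction

The Chebyshev polynomials are defined by $T_n(\cos\theta)=\cos n\theta$. An *affine map* is a polynomial of degree one. We prove the following result, which is Theorem A of [P1]. The assumption that the functions are nonconstant is implicit there.

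**Theorem A.** *Let $P,Q$ be nonconstant polynomials and $f,g$ nonconstant entire functions with $P\circ f=Q\circ g$. Then, possibly after interchanging $(P,f)$ and $(Q,g)$,*

$$P=F\circ P_0\circ\alpha,\quad Q=F\circ Q_0\circ\beta,\quad f=\alpha^{-1}\circ f_0\circ h,\quad g=\beta^{-1}\circ g_0\circ h, \tag{1}$$

*where $F$ is a polynomial, $\alpha,\beta$ are affine, $h$ is entire, and $P_0,f_0,Q_0,g_0$ form a row of the following table.*

| | $P_0(x)$ | $f_0(\theta)$ | $Q_0(y)$ | $g_0(\theta)$ |
|---|---|---|---|---|
| 1 | $x^n$ | $\theta^rR(\theta^n)$ | $y^rR(y)^n$ | $\theta^n$ |
| 2 | $T_n(x)$ | $T_m(\theta)$ | $T_m(y)$ | $T_n(\theta)$ |
| 3 | $x^2$ | $\cos\theta\,S(\sin\theta)$ | $(1-y^2)S(y)^2$ | $\sin\theta$ |
| 4 | $-T_{nl}(x)$ | $\cos\left(m\theta+\frac{(2k+1)\pi}{nl}\right)$ | $T_{ml}(y)$ | $\cos n\theta$ |
| 5 | $(x^2-1)^3$ | $\frac{i\sin2\theta+2\sqrt2\cos\theta}{\sqrt3}$ | $3y^4-4y^3$ | $\frac{i\sin3\theta}{3\sqrt2}+\cos2\theta+\frac{i\sin\theta}{\sqrt2}+\frac23$ |

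*Here $R,S$ are polynomials, $m,n\ge1$, $r\ge0$, $\gcd(r,n)=\gcd(m,n)=1$, $l>1$, and $0\le k<nl$.*

Every row satisfies $P_0\circ f_0=Q_0\circ g_0$. This is immediate for rows 1–4. For row 5, following Zieve [Z], put $w=1+i\sqrt2\sin\theta$. Then
$$3g_0=w^3+4,\qquad 3f_0^2=(w+1)^2(w^2-2w+3)=w^4+4w+3,$$
so $(f_0^2-1)^3=w^3g_0^3=(3g_0-4)g_0^3$.

### Previous proofs

For polynomial $f,g$, Theorem A is essentially Ritt's second theorem [R]. Zieve and Müller [ZM] give a simplified proof of this special case.

In general, [P1] reduces Theorem A to the classification of curves $P(x)=Q(y)$ having a component of genus zero with at most two places at infinity. That classification was begun by Fried [F1] and completed by Bilu and Tichy [BT]. Pakovich [P2] reproved it, with parametrizations, and Zieve [Z] derived the parametrizations from [BT]. The proofs in [BT] and [P2] have two parts.

* For reducible curves, they use Fried's theorem on Galois closures [F2]; [BT] also uses Bilu's classification of quadratic factors [B]. Group-theoretic simplifications are due to Kulkarni, Müller and Sury [KMS] and to Muzychuk and Pakovich [MP, Proposition 3.9]. Behajaina, König and Neftin [BKN] have since classified all reducible $P(x)-Q(y)$, by much deeper methods.
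* For irreducible curves, they carry out a long case analysis of the ramification data allowed by the genus formula.

### What is new

The theorem is known, and the contribution of this paper is its proof. To my knowledge, the following two arguments are new.

1. A single inequality, (8) below, handles all irreducible curves for which $P$ and $Q$ each have at least two critical points. It treats one and two places at infinity together, and it needs no separate discussion of the values $c$ for which $P-c$ or $Q-c$ is a perfect power. Equality always holds in it, and the Chebyshev pairs and the sporadic pair are read off from the equality conditions.
2. A power sum of the roots of the equation of the curve gives the parametrization in the reducible case directly (Section 4). This replaces Fried's theorem, Bilu's theorem and all the group theory.

The only substantial results we assume are normalization of algebraic curves and the uniformization theorem.

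The other ingredients are classical, and we prove them where they are used. The reduction in Section 2 is that of [BN, P1] and goes back to Picard. Taking the polynomial part of a root of a polynomial is familiar from Runge's method and from decomposition theory. Formula (4) is the genus formula of Ritt and Fried. Estimates like Lemma 4, the counting of simple zeros, and the differential equation in Lemma 5 are standard in proofs of Ritt's theorem; see [BT, P2, ZM].

Section 6, which is not needed for Theorem A, adds a short proof of the companion Theorem B of [P1].

## 2. Reduction to Laurent polynomials

Put $p=\deg P$ and $q=\deg Q$. Entire functions form an integral domain, so $\Phi(f,g)=0$ for some irreducible factor $\Phi$ of $Q(y)-P(x)$. We may take $\Phi$ monic in $y$.

Let $(U,V):X\to C$ be the normalization of the affine curve $C=\{\Phi=0\}$. Thus $X$ is a compact Riemann surface with a finite nonempty set of *punctures* removed, and $U,V$ generate its function field. The map $(U,V)$ is proper and is injective outside a finite set. The points of $X$ correspond to the local branches of $C$, and $\deg_y\Phi=\deg U$.

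By the removable singularity theorem, $(f,g)$ lifts to a nonconstant holomorphic map $\eta:\mathbb C\to X$. By Liouville's theorem, $X$ is not covered by the disc. By uniformization, $X=\mathbb C$ or $X=\mathbb C^*$. Accordingly, $U,V$ are polynomials or Laurent polynomials in the coordinate $z$, and
$$P(U)=Q(V).$$
At each puncture one of $U,V$ has a pole, and hence both do.

Write $z=\theta$ and $\eta=h$ if $X=\mathbb C$. Write $z=e^{i\theta}$ and $\eta=e^{ih}$, with $h$ entire, if $X=\mathbb C^*$. It suffices to turn $(P,U,Q,V)$ into a row of the table by the following moves, each of which is compatible with (1):

* interchange $(P,U)$ and $(Q,V)$;
* replace $(P,U)$ by $(P\circ\alpha^{-1},\alpha\circ U)$ with $\alpha$ affine, or do likewise for $(Q,V)$;
* change the coordinate $z$ by an automorphism of $X$;
* replace $(P,Q)=(F\circ\tilde P,F\circ\tilde Q)$ by $(\tilde P,\tilde Q)$, provided that $\tilde P(U)=\tilde Q(V)$.

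In particular, the last move lets us apply one affine map to the values of both $P$ and $Q$.

## 3. Expansions at the punctures

Scale $U$ and $V$ to have leading coefficient $1$ at $z=\infty$. Then $P$ and $Q$ have the same leading coefficient, and we make them monic. Write
$$p=\kappa n,\qquad q=\kappa m,\qquad \gcd(m,n)=1.$$

Near $x=\infty$, let $P^{1/p}(x)=x+O(1)$ be the indicated branch of the root, and let $P^{j/p}$ be its $j$-th power. Let $\varphi(s)=s+\mathrm{const}+O(1/s)$ be the inverse function of $P^{1/p}$. Define $Q^{j/q}$, and the inverse $\psi$ of $Q^{1/q}$, in the same way.

**Lemma 1.** *At every puncture, $U$ and $V$ have poles of orders $m$ and $n$ respectively.*

*Proof.* Since $P(U)=Q(V)$, the orders are $jm$ and $jn$ for some integer $j\ge1$. Choose a local coordinate $1/t$ with $P^{1/p}(U)=t^{jm}$. Then $Q^{1/q}(V)=\omega t^{jn}$ with $\omega^q=1$. So $U=\varphi(t^{jm})$ and $V=\psi(\omega t^{jn})$ depend only on $t^j$. As $(U,V)$ is injective outside a finite set, $j=1$. ∎

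Thus $\rho=V^m/U^n$ is finite and nonzero at the punctures. Put $\zeta=\rho(0)/\rho(\infty)$ if $X=\mathbb C^*$, and $\zeta=1$ if $X=\mathbb C$. Affine changes of $U,V$ and rescaling of $z$ do not alter $\zeta$.

The ratio $Q^{1/\kappa}(V)/P^{1/\kappa}(U)$ is asymptotic to $\rho$ at each puncture. Its $\kappa$-th power is $1$, so it is constant near the puncture. Hence $\zeta^\kappa=1$, and

$$Q^{1/\kappa}(V)=\begin{cases}P^{1/\kappa}(U)&\text{near }\infty,\\ \zeta\,P^{1/\kappa}(U)&\text{near }0,\text{ if }X=\mathbb C^*.\end{cases} \tag{2}$$

Let $d$ be the order of the root of unity $\zeta$.

**Lemma 2.** *The ring $\mathbb C[U]\cap\mathbb C[V]$ contains an element $L$ of degree $dn$ in $U$. For any such $L$, the ring equals $\mathbb C[L]$.*

*Proof.* Let $\tilde P,\tilde Q$ be the polynomial parts of $P^{d/\kappa},Q^{d/\kappa}$. They are monic of degrees $dn,dm$. By (2), the Laurent polynomial $\tilde P(U)-\tilde Q(V)$ tends to $0$ at every puncture, so it vanishes. Thus we can take $L=\tilde P(U)$.

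Any relation $P^*(U)=Q^*(V)$ between nonconstant polynomials has degrees $\kappa^*n,\kappa^*m$ for some integer $\kappa^*$. As above, $\zeta^{\kappa^*}=1$. So the degree in $U$ of every nonzero element of the ring is divisible by $dn$. Successively subtracting constant multiples of powers of $L$ reduces the element to zero. ∎

By Lemma 2, we may replace $(P,Q)$ by $(\tilde P,\tilde Q)$. **From now on $\kappa=d$**, so that $p=dn$ and $q=dm$.

**Lemma 3.** *If $d\le2$, then $X$ has exactly $d$ punctures and $\Phi=Q(y)-P(x)$.*

*Proof.* Let $\nu\in\{1,2\}$ be the number of punctures. Then $\nu m=\deg U=\deg_y\Phi\le dm$, so $\nu\le d$. Also, $\nu=1$ implies $d=1$. Hence $\nu=d$ and $\deg_y\Phi=q$. ∎

## 4. The case $d\ge3$

Here $X=\mathbb C^*$ and $\zeta\ne\pm1$. By symmetry, we may assume that $n$ is odd.

Let $A(x)$ be the sum of the $m$-th powers of the roots $y$ of $\Phi(x,y)$. It is a polynomial, because $\Phi$ is monic in $y$. For large $x$, these roots are the values of $V$ at the $2m$ solutions of $U(z)=x$, of which $m$ lie near each puncture. Therefore
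$$A(x)=m(1+\zeta)x^n+\text{lower terms}.$$

Now substitute $x=\varphi(t^m)$, so that $P(x)=t^{nq}$. In the field $\mathbb C((1/t))$, the roots of $Q(y)-t^{nq}$ are the series $\psi(\omega t^n)$ with $\omega^q=1$. The roots of its factor $\Phi(\varphi(t^m),y)$ correspond to some set $\Omega$ of these $\omega$. Thus
$$A(\varphi(t^m))=\sum_{\omega\in\Omega}\psi(\omega t^n)^m.$$
All exponents of $t$ on the left are multiples of $m$, and all those on the right are multiples of $n$. So both sides equal
$$m(1+\zeta)t^{mn}+\mathrm{const}+O(t^{-mn}).$$
Since $t^{mn}=P^{1/d}(x)$ and $1+\zeta\neq0$, this gives the first of the estimates

$$P^{1/d}(x)=P_1(x)+O(x^{-n}),\qquad Q^{1/d}(y)=Q_1(y)+O(y^{-m}), \tag{3}$$

where $P_1,Q_1$ are monic polynomials of degrees $n,m$. The second follows by symmetry.

By (2) and (3),
$$Q_1(V)-P_1(U)=O(z^{-mn})\ \text{ at }\infty,\qquad Q_1(V)-\zeta P_1(U)=O(z^{mn})\ \text{ at }0.$$
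Both left sides are Laurent polynomials with exponents in $[-mn,mn]$. So they are constant multiples of $z^{-mn}$ and $z^{mn}$ respectively. Since $\zeta\ne1$, subtraction gives $P_1(U)=z^{mn}+\mathrm{const}\cdot z^{-mn}$. Hence, near $\infty$,
$$P^{1/d}(U)=Q^{1/d}(V)=z^{mn}\bigl(1+O(z^{-2mn})\bigr).$$

Taking $n$-th roots gives $P^{1/p}(U)=z^m+O(z^{-m})$. Applying $\varphi$ gives $U=z^m+\mathrm{const}+O(z^{-m})$. The same argument applies to $V$. By Lemma 1 at $z=0$,
$$U=z^m+c_1+c_2z^{-m},\qquad V=z^n+c_3+c_4z^{-n},\qquad c_2c_4\ne0.$$

After rescaling $z=e^{i\theta}$ and making affine changes, we have
$$U=\cos(m\theta+\gamma),\qquad V=\cos n\theta$$
for some $\gamma\in\mathbb C$. Then $\zeta=e^{2in\gamma}$, so $\gamma=j\pi/(nd)$ for an integer $j$ prime to $d$. If $j$ is even, then $nd$ is odd, and replacing $U$ by $-U$ replaces $j$ by $j+nd$. So we may assume that $j=2k+1$ with $0\le k<nd$.

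Now $-T_{nd}(U)=T_{md}(V)$. By Lemma 2, $P=F\circ(-T_{nd})$ and $Q=F\circ T_{md}$ for some $F$. This is row 4 with $l=d$.

## 5. The case $d\le2$

Here $d=\gcd(p,q)$, and $P(x)-Q(y)$ is irreducible by Lemma 3. In particular:

**(I)** *There are no $c\in\mathbb C$ and $j>1$ such that $P-c$ and $Q-c$ are both $j$-th powers of polynomials.*

### 5.1. Preliminaries

Let $G$ be a nonconstant polynomial whose distinct zeros have multiplicities $b_1,\dots,b_v$. For an integer $a\ge1$, put
$$D(a,G)=\sum_{j=1}^v\bigl(a-\gcd(a,b_j)\bigr).$$

**Lemma 4.** *We have $D(a,G)\ge a-\gcd(a,b_1,\dots,b_v)$. If $D(a,G)<a$, then $a$ divides all the $b_j$ with at most one exception.*

*Proof.* Each $b_j$ not divisible by $a$ contributes at least $a/2$. So two of them give $D(a,G)\ge a$. If there is at most one, then $D(a,G)=a-\gcd(a,b_1,\dots,b_v)$. ∎

Let $a_x$ denote the local degree of $P$ at $x\in\mathbb C$. Then

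$$\sum_{x\in\mathbb C}D\bigl(a_x,\,Q-P(x)\bigr)=p+d-2. \tag{4}$$

Only the critical points of $P$ contribute to this sum.

To prove (4), count the zeros of $V'$ in $X$ with multiplicity. By Lemmas 1 and 3, there are $n-1=p-1$ of them if $d=1$, and $2n=p$ if $d=2$. On the other hand, take a point of $C$ at which $P$ and $Q$ have local degrees $a$ and $b$. In suitable local coordinates on the two axes, $C$ is given by $x^a=y^b$. So it has $\gcd(a,b)$ branches there, and $V$ has local degree $a/\gcd(a,b)$ on each. This point therefore contributes $a-\gcd(a,b)$ zeros of $V'$. Summing over $C$ proves (4).

**Lemma 5.** *Let $G$ be a polynomial of degree $N$ whose local degrees on $\mathbb C$ are at most $2$ and whose critical values lie in $\{1,-1\}$. Then $G=\pm T_N\circ\alpha$ with $\alpha$ affine.*

*Proof.* The polynomial $1-G^2$ has $N-1$ double zeros, namely the zeros of $G'$, and two simple zeros. Move the simple zeros to $\pm1$. Then $(1-x^2)G'^2=N^2(1-G^2)$. So $w(\theta)=G(\cos\theta)$ satisfies $w'^2=N^2(1-w^2)$, and hence $w''=-N^2w$. Since $w(0)=\pm1$ and $w'(0)=0$, we get $w=\pm\cos N\theta$. ∎

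### 5.2. One of the polynomials has at most one critical point

We may assume that $P=x^p$. Then (4) reads $D(p,Q)=p+d-2$.

If $d=1$, then Lemma 4 gives $Q=y^rR(y)^p$ after a translation of $y$. Here $\gcd(r,p)=\gcd(q,p)=1$. This is the pair $(P_0,Q_0)$ of row 1.

If $d=2$, then $D(p,Q)=p$. The nonzero terms of this sum lie in $[p/2,p)$, so there are exactly two, both equal to $p/2$. Hence $Q$ is a $(p/2)$-th power, and (I) gives $p=2$. Thus $Q$ has exactly two zeros of odd multiplicity, which we move to $\pm1$. This is the pair of row 3.

### 5.3. Both polynomials have at least two distinct critical points

**Choice of a fibre.** The sum of the $a_x$ over the critical points of $P$ is at least $p+1$. By (4), some critical point $x_0$ satisfies
$$D\bigl(a_{x_0},Q-P(x_0)\bigr)<a_{x_0}.$$
Subtract a constant from $P$ and $Q$ so that $P(x_0)=0$.

Let $a_1,\dots,a_u$ be the multiplicities of the zeros of $P$, and let $b_1,\dots,b_v$ be those of $Q$. Our hypothesis gives $u,v\ge2$. Put
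$$\mu=\gcd(b_1,\dots,b_v),\qquad e=q-\mu-2(v-1).$$
By Lemma 4, all but at most one of the $b_j$ are multiples of $a_{x_0}\ge2$. Every $b_j$ is at least $\mu$. This gives the first of the inequalities

$$e\ge0,\qquad D(\mu,P)\ge\mu-1. \tag{5}$$

The second follows from Lemma 4, since $\gcd(\mu,a_1,\dots,a_u)=1$ by (I).

**The inequality.** We bound each term of (4) from below. For the zeros of $P$, Lemma 4 gives

$$D(a_i,Q)\ge a_i-\gcd(a_i,\mu). \tag{6}$$

The right sides add up to $p-u\mu+D(\mu,P)$.

Next, let $x$ be a critical point of $P$ with $c=P(x)\ne0$. Counted with multiplicity, $Q'$ has exactly $(q-1)-(q-v)=v-1$ zeros outside $Q^{-1}(0)$. Since $b\le2(b-1)$ for $b\ge2$, the multiple zeros of $Q-c$ have total multiplicity at most $2(v-1)$. So $Q-c$ has at least $q-2(v-1)=e+\mu$ simple zeros, and

$$D(a_x,Q-c)\ge(a_x-1)(e+\mu). \tag{7}$$

Likewise $P'$ has $u-1$ zeros outside $P^{-1}(0)$, so the right sides of (7) add up to $(u-1)(e+\mu)$. Substituting (6) and (7) into (4), we obtain

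$$\boxed{\,d-1\ \ge\ \bigl(D(\mu,P)-\mu+1\bigr)+(u-1)e.\,} \tag{8}$$

**Equality holds.** Both terms on the right of (8) are nonnegative integers, by (5). Suppose that (8) is strict. Then $d=2$ and both terms vanish. So $p$ and $q$ are even, and $e=0$ shows that $\mu$ is even. Since $D(\mu,P)<\mu$, Lemma 4 shows that all but at most one of the $a_i$ are even. Their sum $p$ is even, so all of them are. Thus $P$ and $Q$ are both squares, contrary to (I).

Hence (8) is an equality, and so is every instance of (6) and (7).

**Reading off the polynomials.** There is at least one instance of (7), since $u\ge2$. Equality in (7) requires two things:

* The multiple zeros of $Q-c$ are $v-1\ge1$ double zeros. These are then all the critical points of $Q$ outside $Q^{-1}(0)$.
* These zeros contribute nothing to $D(a_x,Q-c)$, that is, $a_x=2$.

Consequently, *$P$ and $Q$ have the same unique nonzero critical value $c$, and their local degrees over $c$ are at most $2$.*

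Let $a=\max a_i\ge2$. By equality in (6) and Lemma 4, we may number the $b_j$ so that $a$ divides $b_2,\dots,b_v$. By (8),

$$(b_1-\mu)+\sum_{j=2}^v(b_j-2)=e\le1, \tag{9}$$

and all the terms on the left are nonnegative.

*Suppose that $a=2$.* Then (9) gives $b_2=\dots=b_v=2$. So $\mu=\gcd(b_1,2)$, the difference $b_1-\mu$ is even, and (9) gives $b_1=\mu\le2$. Thus all local degrees of $P$ and $Q$ are at most $2$. Move the values $0,c$ to $\pm1$. By Lemma 5, we may assume that $(P,Q)=(\pm T_p,T_q)$.

If $d=1$, we may assume that $p$ is odd and absorb the sign by $x\mapsto-x$. This is the pair of row 2. If $d=2$, the sign is minus by (I), because $T_{2j}+1=2T_j^2$. This is the pair of row 4 with $l=2$.

*Suppose that $a\ge3$.* Then (9) forces
$$v=2,\qquad a=b_2=3,\qquad b_1=\mu\in\{1,3\},\qquad e=1.$$
Now (8) gives $u=d=2$. So $p\in\{4,5,6\}$ and $q\in\{4,6\}$. Since $\gcd(p,q)=2$, we have $\{p,q\}=\{4,6\}$. The sextic has zeros of multiplicities $3,3$, and the quartic has zeros of multiplicities $3,1$. After affine changes and a possible interchange,
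$$P=\lambda(x^2-1)^3,\qquad Q=\lambda'(3y^4-4y^3).$$
The nonzero critical values are $-\lambda$ and $-\lambda'$, so $\lambda=\lambda'$. Dividing by $\lambda$ gives the pair of row 5.

### 5.4. The parametrization

We have made $(P,Q)$ equal to the pair $(P_0,Q_0)$ of some row. In row 4 we have $l=2$, and we take $k=0$.

Write $f_0,g_0$ as $U_0(z),V_0(z)$, where $z=\theta\in X_0=\mathbb C$ in rows 1–2, and $z=e^{i\theta}\in X_0=\mathbb C^*$ in rows 3–5. By inspection, $U_0$ is a rational function of degree $q$ whose poles are exactly the punctures of $X_0$.

By Lemma 3, $C$ is the whole curve $P(x)=Q(y)$, so $(U_0,V_0)$ maps $X_0$ into $C$. Since $(U,V)$ is birational, $(U_0,V_0)=(U,V)\circ W$ for a rational function $W$. As $\deg U=q=\deg U_0$, the function $W$ has degree one. It maps the poles of $U_0$ onto those of $U$, so it is an isomorphism $X_0\to X$. After this change of coordinate, $(P,U,Q,V)$ is the given row.

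This completes the proof of Theorem A. ∎

## 6. Complement: rational $P$ and $Q$

**Theorem B** ([P1]). *Let $P,Q$ be nonconstant rational functions, not both polynomials. Let $f,g$ be nonconstant entire functions such that $P\circ f=Q\circ g$ is entire. Then, up to interchange, (1) holds with $F$ rational and with $(P_0,f_0,Q_0,g_0)$ equal to*
$$\bigl(x^n,\ e^{r\theta}R(e^{n\theta}),\ y^rR(y)^n,\ e^{n\theta}\bigr)\quad\text{or}\quad\bigl(T_n(x),\ \cos m\theta,\ \tfrac12(y^m+y^{-m}),\ e^{in\theta}\bigr).$$
*Here $R$ is a Laurent polynomial, $m,n\ge1$, $r\ge0$, and $\gcd(r,n)=\gcd(m,n)=1$.*

*Proof.* Construct $X,U,V,\eta$ as in Section 2, using the numerator of $P(x)-Q(y)$. Also remove from $X$ the poles of $P(U)=Q(V)$, which $\eta$ omits. Again $X$ is $\mathbb C$ or $\mathbb C^*$.

We may assume that $Q$ has a pole at $0$. Then $V$ has no zeros or poles in $X$. So $X=\mathbb C^*$, and we may take $V=z^n$ with $n\ge1$. With $\varepsilon=e^{2\pi i/n}$, this gives
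$$P(U(\varepsilon z))=P(U(z)).$$

We claim that, after a translation, $U$ has one of the forms
$$z^rR(z^n)\qquad\text{or}\qquad c_1z^m+c_2z^{-m}\quad(c_1c_2\neq0).$$
If $P$ has a finite pole, move it to $0$. Then $U$, like $V$, is a monomial, and the claim holds.

Otherwise $P$ is a polynomial, and we normalize it so that $P^{1/p}(x)=x+O(1/x)$. Let $m$ be an exponent occurring in $U$ with $|m|$ maximal. Near the puncture where $z^m\to\infty$, we have $P^{1/p}(U(\varepsilon z))=\varepsilon^mP^{1/p}(U(z))$. Hence
$$U(\varepsilon z)-\varepsilon^mU(z)=O(z^{-m}).$$
So every exponent of $U$ other than $-m$ is congruent to $m$ modulo $n$. This gives the first form, unless $-m$ occurs and $-m\not\equiv m\pmod n$. In that case the same argument applies to $-m$, so no exponent other than $\pm m$ occurs. This proves the claim.

Since $U$ and $V$ generate $\mathbb C(z)$, we have $\gcd(r,n)=1$ for the first form and $\gcd(m,n)=1$ for the second.

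For the first form, $P(\varepsilon^rx)=P(x)$. So $P=F(x^n)$, and then $Q=F(y^rR(y)^n)$. Write $\eta=e^h$.

For the second form, rescale $z,U,V$ so that $U=\frac12(z^m+z^{-m})$ with $m\geq1$, and $V=z^n$. The function $P(U)=Q(V)$ is invariant under $z\mapsto1/z$ and under multiplication of $z$ by $m$-th and $n$-th roots of unity. So it equals $F\bigl(\frac12(z^{mn}+z^{-mn})\bigr)$ for a rational function $F$. Hence $P=F\circ T_n$ and $Q=F\bigl(\frac12(y^m+y^{-m})\bigr)$. Write $\eta=e^{ih}$. ∎
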